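\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
\newcommand{\bk}{\mathbf k}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathrm D}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
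\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Corr}{Corr}

\title{The Duflo isomorphism for categories of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duflo's theorem, and his conjecture for symmetric pairs, compare the convolution of invariant distributions on a symmetric space with the additive convolution on its tangent space. We prove the corresponding statement for sheaves. If $G/K$ is a symmetric space whose exponential map is an isomorphism, then the Hecke category of sheaves on $K\backslash G/K$ is monoidally equivalent to the category of $K$-equivariant sheaves on the tangent space. In particular it is symmetric monoidal. This applies to all Riemannian symmetric spaces of noncompact type, and to the jets of any algebraic symmetric pair. For an exponential or unipotent group we get an $\mathbb E_2$-monoidal equivalence between conjugation equivariant sheaves and equivariant sheaves on the dual of the Lie algebra. For an arbitrary Lie group we construct an $\mathbb E_2$-monoidal functor from sheaves on the topological space of coadjoint orbits to the Drinfeld centre of the Tamarkin convolution category. Lastly, we show that for $\mathrm{SU}(2)$ the local correspondence of equivariant sheaves extends to no monoidal functor, although its analogue for distributions extends to an algebra morphism.
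\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The group case}

Let $G$ be a Lie group with Lie algebra $\g$. Duflo's theorem \cite{Du77} says that $\mathrm S(\g)^{\g}$ is isomorphic to the centre of $\mathrm U(\g)$. Kashiwara and Vergne \cite{KV} read it as a statement on convolution: after a correction by the square root of its Jacobian, the exponential map carries the additive convolution of invariant distributions near $0\in\g$ to the convolution on $G$. The equations to which they reduced this statement were solved in general in \cite{AM}. In algebraic geometry the same correction appears as the square root of the Todd class \cite{CV}.

We are interested in what happens one categorical level higher, when distributions are replaced by sheaves. Write $\D(-)$ for the derived $\infty$-category of sheaves, or of $\mathcal D$-modules. All quotients are stacks unless we say otherwise. The group algebra becomes the monoidal category $\D(G)$. Its centre becomes the category $\D(G/G)$ of conjugation equivariant sheaves, which is braided, or more precisely $\mathbb E_2$-monoidal (\textit{see} \cite{BN}, \cite{BD14}). The analogue of Duflo's theorem is the assertion that $\D(G/G)$ is equivalent to $\D(\g/G)$ with its additive convolution.

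The closest earlier result is due to Boyarchenko and Drinfeld \cite[\S5.8]{BD06}. For a connected unipotent group of class less than $p$ in characteristic $p$, they show that the two convolution products are isomorphic as bifunctors. Their isomorphism depends on a choice of Lie polynomials, and they point out that it does not yield an equivalence of monoidal categories. In their setting the braiding is in fact nontrivial in general: it produces the modular categories studied in \cite{BD14} and \cite{Da}. We work in characteristic zero, where the answer turns out to be different.

\subsection{More general homogeneous spaces: symmetric pairs}

Duflo \cite{Du86} proposed an extension of his theorem to homogeneous spaces. For a symmetric pair $\g=\kk\oplus\p$, it compares the invariant differential operators on $G/K$ with $\mathrm S(\p)^{\kk}$. Here the exponential map, even corrected by its Jacobian, is not multiplicative in general. The defect is measured by Rouvi\`ere's $e$-function (\textit{see} \cite{Ro}, \cite{CT}). Calaque and Grivaux \cite[\S7]{CG} relate this conjecture to the Ext algebra of a quantized cycle, and they single out two directions: symmetric pairs, and Duflo's theorem for Lie algebra objects in a monoidal category. The present paper starts from their discussion, but takes another route to categories. The Lie algebras are ordinary ones, and it is the algebras of invariants which are replaced by categories:

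\medskip
\begin{center}
\begin{tabular}{|c|c|}
\hline
algebras & categories \\ \hline
centre of $\mathrm U(\g)$ & $(\D(G/G),*)$ \\ \hline
$(\mathrm U(\g)/\mathrm U(\g)\kk)^{\kk}$ & the Hecke category $(\D(K\backslash G/K),*)$ \\ \hline
$\mathrm S(\p)^{\kk}$ & $(\D(\p/K),*)$, or $(\D(\p^*/K),\otimes)$ \\ \hline
\end{tabular}
\end{center}
\medskip

\subsection{The principal results}

We consider two contexts. In the \emph{Betti context}, groups are real Lie groups and $\D$ denotes sheaves with arbitrary coefficients (for instance complexes of modules over a commutative ring, or spectra). In the \emph{de Rham context}, groups are linear algebraic groups over a field of characteristic zero and $\D$ denotes $\mathcal D$-modules.

A real symmetric pair $(G,K)$ is \emph{exponential} if $\Exp\colon\p\to G/K$ is a diffeomorphism. The algebraic version of this condition is given in Definition \ref{def:exp}. Riemannian symmetric spaces of noncompact type are exponential, and so are the jets of an arbitrary algebraic symmetric pair (Example \ref{ex:exp}).

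\begin{mainthm}\label{A}
Let $(G,K)$ be an exponential symmetric pair. Then $\Exp^*$ underlies a canonical equivalence of monoidal $\infty$-categories
\[
(\D(K\backslash G/K),*)\;\simeq\;(\D(\p/K),*).
\]
In particular, convolution in the Hecke category extends to a symmetric monoidal structure.
\end{mainthm}

No counterpart of the Duflo element or of the $e$-function appears. For a real semisimple group and its maximal compact subgroup, comparing supports in Theorem \ref{A} gives back Thompson's conjecture on products of double cosets, proved in \cite{Kl}, \cite{AMW}, \cite{KLM}, \cite{EL}. In the group case we also control the braiding.

\begin{mainthm}\label{B}
Let $N$ be a closed normal subgroup of $G$. Assume that $\exp\colon\n\to N$ is a diffeomorphism (Betti context), or that $N$ is unipotent (de Rham context). Then $\exp^*$ underlies a canonical equivalence of $\mathbb E_2$-monoidal $\infty$-categories
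\[
(\D(N/G),*)\;\simeq\;(\D(\n/G),*),
\]
where the right hand side carries its symmetric structure.
\end{mainthm}

For $N=G$ unipotent, the Fourier transform turns this into an $\mathbb E_2$-monoidal equivalence $(\D(G/G),*)\simeq(\D(\g^*/G),\otimes)$. This is the literal analogue of Duflo's theorem.

For an arbitrary Lie group the exponential map is of no global use, but a Duflo \emph{morphism} still exists if we replace the stack $\g^*/G$ by the topological space $|\g^*/G|$ of coadjoint orbits. Let $\T(G)$ be the Tamarkin category of $G$, with coefficients in a field, endowed with convolution (\S\ref{sec:idem}).

\begin{mainthm}\label{C}
For every Lie group $G$ there is a canonical colimit preserving $\mathbb E_2$-monoidal functor
\[
(\D(|\g^*/G|),\otimes)\longrightarrow \ZZ(\T(G))
\]
to the Drinfeld centre of $\T(G)$. Let $H\subset G$ be a closed subgroup and $\chi\colon H\to\R$ a morphism with differential $\lambda$. The constant sheaf on an open set $U$ of orbits, extended by zero, acts by zero on the induced module $\T(G/H,\chi)$ if and only if no orbit in $U$ meets $\{\xi\in\g^*:\xi_{|\h}=\lambda\}$.
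\end{mainthm}

Thus every module over $\T(G)$ localizes over the space of coadjoint orbits, and the support of an induced module is exactly the one predicted by the orbit method. The idempotents used in the proof are microlocal projectors, which go back to Tamarkin \cite{Ta} (\textit{see} also \cite{KSZ}). The main point is that they satisfy descent, although the space of orbits need not be Hausdorff. This is reminiscent of the Mayer--Vietoris theorem of Varolgunes \cite{Va}. A conic notion of support, for $\mathcal D$-module categories acted on by a reductive group, is studied in \cite{DF}.

One may hope to lift Theorem \ref{C} to equivariant sheaves. Indeed, for a compact group, Dooley and Wildberger \cite{DW} showed that the Duflo map extends to an algebra morphism on all compactly supported invariant distributions on $\g$. This fails for sheaves.

\begin{mainthm}\label{Dthm}
Let $G=\mathrm{SU}(2)$, and take rational coefficients. Let $\Omega\subset\g$ be the open ball that $\exp$ maps diffeomorphically onto $G\smallsetminus\{-1\}$. There is no exact monoidal functor $\D(\g/G)\to\D(G/G)$ whose restriction to the objects supported in $\Omega$ is isomorphic to $\exp_!$.
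\end{mainthm}

These results are about sheaves. They do not imply Duflo's conjecture for differential operators, and we make no claim about it.

\subsection{Plan of the paper}

\begin{itemize}
\item[--] \S2 recalls the formalism of convolution and proves a rigidity lemma. This lemma supplies all the coherence data in Theorems \ref{A} and \ref{B}, so that no associator has to be chosen.
\item[--] \S3 trivializes the Campbell--Hausdorff map of an exponential pair along the deformation to the tangent space. The method is that of Kashiwara--Vergne \cite{KV} and Rouvi\`ere \cite{Ro}, and we claim no originality for it. We need it globally and in a family, so we give full proofs.
\item[--] \S4 proves Theorems \ref{A} and \ref{B} and gives their spectral form.
\item[--] \S5 and \S6 prove Theorems \ref{C} and \ref{Dthm}. They do not depend on \S\S3--4.
\item[--] \S7 lists some open questions.
\end{itemize}

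\section{Convolution categories in families}

\subsection{Sheaf theories}

In the Betti context, \emph{spaces} are locally compact Hausdorff spaces, $\A=\R$, and $\D$ is the $\infty$-category of sheaves with values in a fixed presentably symmetric monoidal stable $\infty$-category. In the de Rham context, spaces are separated schemes of finite type, $\A$ is the affine line, and $\D$ is the $\infty$-category of $\mathcal D$-modules. In both cases $\D$ is extended to stacks by descent.

Let $\Corr$ be the symmetric monoidal category whose objects are stacks in groupoids, and whose morphisms are the correspondences $\mathcal X\xleftarrow{g}\mathcal W\xrightarrow{f}\mathcal Y$ with $f$ representable. Since $f$ is representable, such correspondences form an ordinary groupoid. Hence $\Corr$ is a $(2,1)$-category. We use only the following standard facts (\textit{see} \cite{Vo}, \cite{HM} for sheaves and \cite{GR} for $\mathcal D$-modules).

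\begin{enumerate}
\item[(S1)] $\D$ is a lax symmetric monoidal functor from $\Corr$ to $\infty$-categories. A correspondence acts by $f_!g^*$, and the lax structure is $\boxtimes$.
\item[(S2)] If a group $K$ acts on a space $Y$, then $\D(Y/K)=\lim_{[n]\in\Delta}\D(K^n\times Y)$.
\item[(S3)] For every space $Y$, the functor $\pr^*\colon\D(Y)\to\D(\A\times Y)$ is fully faithful.
\end{enumerate}
For $\mathcal D$-modules, $g^*$ and $f_!$ stand for the functors usually written $g^!$ and $f_*$. Note that (S1) contains base change.

\subsection{Algebras in correspondences}\label{sec:corr}

By (S1), an $\mathbb E_n$-algebra $\mathcal H$ in $\Corr$ gives an $\mathbb E_n$-monoidal category $\D(\mathcal H)$. As $\Corr$ is a $(2,1)$-category, an $\mathbb E_1$-algebra is given by a product and a unit, with constraints satisfying the axioms of a monoidal category. An $\mathbb E_2$-algebra has in addition a braiding satisfying the two hexagon axioms. We need two examples.

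\subsubsection{Double cosets}
For a closed subgroup $K\subset G$, the stack $\mathcal H=K\backslash G/K$ is an $\mathbb E_1$-algebra \cite[Vol.~I, Ch.~9]{GR}. Its product and unit are
\[
\mathcal H\times\mathcal H\longleftarrow K\backslash G\times^KG/K\longrightarrow\mathcal H,
\qquad
\mathrm{pt}\longleftarrow \mathrm{pt}/K\longrightarrow\mathcal H .
\]

\subsubsection{Crossed modules}
Let $\partial\colon N\to G$ be a crossed module. This means that $G$ acts on the group $N$ by automorphisms, that $\partial$ is an equivariant morphism, and that $\partial(x)\cdot y=xyx^{-1}$. The group law makes $N/G$ an $\mathbb E_1$-algebra, with product
\[
N/G\times N/G\longleftarrow (N\times N)/G\longrightarrow N/G .
\]
Consider the equivariant automorphism $(x,y)\mapsto(\partial(x)\cdot y,\,x)$ of $N\times N$. It commutes with multiplication, and it exchanges the two maps to $N/G$ up to the isomorphism given by $\partial(x)$. It is therefore a braiding. The hexagon axioms say that $\partial(x)$ acts by a group automorphism and that $\partial(xy)=\partial(x)\partial(y)$. For $\partial=\mathrm{id}$ this is the usual braiding of $\D(G/G)$. If $\partial$ is trivial, then $N$ is commutative and the braiding is the flip, so the $\mathbb E_2$-structure is the one underlying the obvious symmetric structure.

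\subsubsection{Families}
Both constructions work for a family of groups, or of crossed modules, over $\A$. In the middle terms of the correspondences the products are then taken over $\A$. We get an $\mathbb E_n$-algebra $\mathcal H$ in $\Corr$ with a map to $\A$, whose fibres $\mathcal H_t$ are $\mathbb E_n$-algebras. All the structure maps of $\mathcal H_t$ are obtained from those of $\mathcal H$ by base change. So the correspondence $\mathcal H\leftarrow\mathcal H_t=\mathcal H_t$ is a morphism of $\mathbb E_n$-algebras, and the restriction functor
\[
r_t\colon\D(\mathcal H)\longrightarrow\D(\mathcal H_t)
\]
is $\mathbb E_n$-monoidal.

\subsection{The rigidity lemma}

By (S2) and (S3), the functor $\pr^*\colon\D(Y/K)\to\D(\A\times Y/K)$ is a limit of fully faithful functors, so it is fully faithful. We call the objects of its essential image \emph{constant}.

\begin{lemma}\label{lem:const}
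An object of $\D(\A\times Y/K)$ is constant as soon as its pullback to $\A\times Y$ is constant.
\end{lemma}

\begin{proof}
An object is in the essential image of a limit of fully faithful functors if and only if each of its components is in the corresponding essential image. The component on $\A\times K^n\times Y$ is the pullback of the component on $\A\times Y$ by the projection.
\end{proof}

\begin{proposition}[Rigidity lemma]\label{prop:rigid}
Let $\mathcal H=\A\times Y/K$ be a family of $\mathbb E_n$-algebras as in \S\ref{sec:corr}. Assume that its unit is given by a $K$-fixed point of $Y$, and that its product is the correspondence
\[
\mathcal H\times\mathcal H\longleftarrow\A\times(Y\times Y)/K\longrightarrow\mathcal H
\]
given by the two projections and by a $K$-equivariant map $m(t,x,y)=(t,m_t(x,y))$. Assume that there are maps $a,b\colon\A\times Y\times Y\to K$ such that
\[
\Phi(t,x,y)=(t,\,a(t,x,y)\cdot x,\,b(t,x,y)\cdot y)
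\]
is an automorphism of $\A\times Y\times Y$ satisfying $m\circ\Phi=\mathrm{id}_{\A}\times m_0$. Then the identity functor of $\D(Y/K)$ underlies an $\mathbb E_n$-monoidal equivalence $\D(\mathcal H_1)\simeq\D(\mathcal H_0)$. This equivalence does not depend on $a$ and $b$.
\end{proposition}

\begin{proof}
Let $\mathcal C\subset\D(\mathcal H)$ be the full subcategory of constant objects. It contains the unit, by base change. We claim that it is stable under convolution.

Let $F,F'\in\D(Y/K)$, let $E_0$ be the pullback of $F\boxtimes F'$ to $Y\times Y$, and let $E=\pr^*E_0\in\D(\A\times Y\times Y)$. By base change, the pullback of $\pr^*F*\pr^*F'$ to $\A\times Y$ is $m_!E$. The pair $(a,b)$ is an isomorphism between the projection $\A\times Y\times Y\to Y/K\times Y/K$ and its composite with $\Phi$. Hence $\Phi^*E\simeq E$, and
\[
m_!E\simeq(m\circ\Phi)_!\,\Phi^*E\simeq(\mathrm{id}_{\A}\times m_0)_!\pr^*E_0\simeq\pr^*(m_{0!}E_0).
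\]
The claim follows from Lemma \ref{lem:const}.

A full subcategory that contains the unit and is stable under the product inherits an $\mathbb E_n$-monoidal structure, for which the inclusion is $\mathbb E_n$-monoidal \cite[\S2.2.1]{Lu}. So $r_t\colon\mathcal C\to\D(\mathcal H_t)$ is $\mathbb E_n$-monoidal. It is an equivalence, because $\pr^*\colon\D(Y/K)\to\mathcal C$ is one and $r_t\circ\pr^*\simeq\mathrm{id}$. The required equivalence is
\[
\D(\mathcal H_1)\xleftarrow{\ r_1\ }\mathcal C\xrightarrow{\ r_0\ }\D(\mathcal H_0),
\]
and this diagram does not involve $a$ or $b$.
\end{proof}

\begin{remark}
The maps $a$ and $b$ are not asked to satisfy a pentagon or a hexagon equation. They only serve to check that some objects are constant, and by (S3) constancy is a property. Obtaining coherence data from a family is a familiar idea: it underlies the fusion product of \cite{MV}.
\end{remark}

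\section{The Campbell--Hausdorff map of an exponential pair}

\subsection{Setting}

A \emph{symmetric pair} $(G,K)$ consists of a group $G$ with an involution $\sigma$, and of an open subgroup $K$ of $G^\sigma$. We write $\g=\kk\oplus\p$ for the eigenspace decomposition, and $\Exp X=e^XK$ for $X\in\p$.

\begin{definition}\label{def:exp}
In the Betti context, the pair is \emph{exponential} if $\Exp\colon\p\to G/K$ is a diffeomorphism. In the de Rham context, it is \emph{exponential} if $G=UK$ for some $\sigma$-stable normal unipotent subgroup $U$.
\end{definition}

We say that a map is \emph{regular} if it is real analytic (Betti context) or algebraic (de Rham context). For an exponential pair, the map
\begin{equation}\label{eq:polar}
\p\times K\longrightarrow G,\qquad (X,k)\longmapsto e^Xk
\end{equation}
is a regular isomorphism. In the Betti context this is clear. In the de Rham context, $\p\subset\mathfrak u=\mathrm{Lie}\,U$, and the inverse map is given by $X=\frac12\log(g\sigma(g)^{-1})$. Indeed, if $g=uk$, then $e^{-X}u$ lies in $U^\sigma$, which is connected and so contained in $K$.

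\begin{example}\label{ex:exp}
The following pairs are exponential.
\begin{itemize}
\item[--] A connected real semisimple group with finite centre, and a maximal compact subgroup.
\item[--] $(G,G^\sigma)$, where $G$ is an exponential Lie group or a unipotent group and $\sigma$ is any involution.
\item[--] The jets $(G_n,K_n)$ of \emph{any} algebraic symmetric pair $(G,K)$ over $\bk$. Here $K_n=K(\bk[\hbar]/\hbar^{n+1})$, and $G_n$ is the preimage of $K$ in $G(\bk[\hbar]/\hbar^{n+1})$.
\end{itemize}
\end{example}

Fix an exponential pair. For $X,Y,Z\in\p$ we write $x,y,z$ for the endomorphisms $\ad X,\ad Y,\ad Z$ of $\g$. They exchange $\kk$ and $\p$. In the de Rham context they are nilpotent, so any power series can be evaluated on them. In the Betti context we use holomorphic functional calculus, together with the following fact.

\begin{lemma}\label{lem:spec}
In the Betti context, $x$ has no eigenvalue in $i\R\smallsetminus\{0\}$.
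\end{lemma}

\begin{proof}
The differential of $\Exp$ at $X$ is, up to a translation, the endomorphism $\sinh(x)/x$ of $\p$. If $\mu\neq0$ is an eigenvalue of $x$, then $\mu^2$ is an eigenvalue of $x^2$ on $\p$. Hence $\mu\notin i\pi\mathbb Z$. Apply this to all real multiples of $X$.
\end{proof}

We define regular maps $Z\colon\p\times\p\to\p$ and $\kappa\colon\p\times\p\to K$ by
\[
e^Xe^Y=e^{Z(X,Y)}\kappa(X,Y).
\]
Applying $g\mapsto g\sigma(g)^{-1}$ gives $e^{2Z}=e^Xe^{2Y}e^X$. In particular, the Taylor series of $Z$ is a Lie series with linear term $X+Y$.

\subsection{Two infinitesimal identities}

\begin{lemma}\label{lem:uv}
There are regular maps $u,v\colon\p\times\p\to\kk$, whose Taylor series are Lie series, such that
\[
Z(X,Y)=X+Y+[X,u]+[Y,v].
\]
\end{lemma}

\begin{proof}
Write $e^Xe^{sY}=e^{Z_s}\kappa_s$ and $z=\ad Z_s$. Take the left logarithmic derivative in $s$, apply $\Ad\kappa_s$, and keep the component in $\p$. We get
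\[
\frac{\sinh z}{z}\,\frac{dZ_s}{ds}=\Ad(\kappa_s)Y=e^{-z}e^xY .
\]
Hence $dZ_s/ds=f(z)e^xY$, where $f(z)=2z/(e^{2z}-1)$. The function $h(z)=(f(z)-1)/(e^{2z}-1)$ is holomorphic outside $i\pi\mathbb Z\smallsetminus\{0\}$. So $w_s=h(z)e^xY$ is a regular function of $(s,X,Y)$, and
\[
\frac{dZ_s}{ds}-Y=(e^x-1)Y+(e^{2z}-1)w_s .
\]
Since $e^{2z}=e^xe^{2sy}e^x$, we have $e^{2z}-1=(e^x-1)(1+e^{2sy}e^x)+(e^{2sy}-1)e^x$. Therefore $dZ_s/ds-Y=[X,u_s]+[Y,v_s]$, with
\[
u_s=\frac{e^x-1}{x}\bigl(Y+w_s+e^{2sy}e^xw_s\bigr),\qquad v_s=\frac{e^{2sy}-1}{y}\,e^xw_s .
\]
The left hand side lies in $\p$, so we may replace $u_s$ and $v_s$ by their components in $\kk$. On Lie series, this amounts to keeping the terms of even degree. It remains to integrate from $s=0$ to $s=1$. In the de Rham context the integrands are polynomials.
\end{proof}

With $Z=Z(X,Y)$, we now define regular maps $\alpha,\gamma,\beta\colon\p\times\p\to\kk$ by
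\begin{gather*}
\alpha=-\frac{x}{\sinh x}\Bigl(u+\frac{\cosh x-1}{x}\,Z\Bigr),\qquad
\gamma=-\frac{y}{\sinh y}\,v,\\
\beta=\cosh(y)\gamma-(\cosh x-1)\alpha-\sinh(x)Z .
\end{gather*}
Their Taylor series are Lie series. In particular they vanish at the origin.

\begin{lemma}\label{lem:euler}
Let $\delta$ be the derivative along the vector field $(X+[\alpha,X],\,Y+[\beta,Y])$ on $\p\times\p$. Then $\delta Z=Z$.
\end{lemma}

\begin{proof}
We first check the identity
\begin{equation}\label{eq:key}
X+Y-e^{-x}Z+(e^{-x}-1)\alpha+\beta=e^y\gamma .
\end{equation}
Its component in $\kk$ is the definition of $\beta$. Its component in $\p$ reads
\[
X+Y-\cosh(x)Z-\sinh(x)\alpha=\sinh(y)\gamma ,
\]
and both sides are equal to $-[Y,v]$ by Lemma \ref{lem:uv}.

Let $g=e^Xe^Y$. We have $\delta(e^X)e^{-X}=X+\alpha-e^x\alpha$, and likewise for $Y$. Hence
\[
\delta g\cdot g^{-1}=X+\alpha-e^x\alpha+e^x(Y+\beta-e^y\beta).
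\]
By \eqref{eq:key}, the right hand side is $Z+\Ad(g)(\gamma-\beta)$. Now $\Ad(g)\kk$ is the isotropy algebra of the point $gK=\Exp Z$. So $\delta(\Exp Z)$ is the velocity at $s=0$ of the curve $e^{sZ}\Exp Z=\Exp((1+s)Z)$. As $\Exp$ is an isomorphism, $\delta Z=Z$.
\end{proof}

\subsection{Integration}

Put $m_t(X,Y)=t^{-1}Z(tX,tY)$. This is a regular function of $(t,X,Y)\in\A\times\p\times\p$, and $m_0(X,Y)=X+Y$.

\begin{proposition}\label{prop:flow}
There are regular maps $a,b\colon\A\times\p\times\p\to K$ such that $(t,X,Y)\mapsto(t,a\cdot X,b\cdot Y)$ is an automorphism of $\A\times\p\times\p$, and such that
\[
m_t(a\cdot X,b\cdot Y)=X+Y .
\]
\end{proposition}

\begin{proof}
The maps $A_t=t^{-1}\alpha(tX,tY)$ and $B_t=t^{-1}\beta(tX,tY)$ are regular in $(t,X,Y)$. Consider the time dependent vector field
\[
V_t(X,Y)=([A_t,X],[B_t,Y])
\]
on $\p\times\p$. Along an integral curve, $P=tX$ and $Q=tY$ satisfy $t\dot P=P+[\alpha(P,Q),P]$ and $t\dot Q=Q+[\beta(P,Q),Q]$. Lemma \ref{lem:euler} gives $t\frac{d}{dt}Z(P,Q)=Z(P,Q)$. So $m_t(X,Y)$ is constant along integral curves.

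Suppose that the flow of $V_t$ is defined between any two times. It then gives an automorphism $(t,X,Y)\mapsto(t,X(t),Y(t))$, where $(X(0),Y(0))=(X,Y)$. Let $a$ and $b$ be the solutions in $K$ of
\[
\dot aa^{-1}=A_t(X(t),Y(t)),\qquad \dot bb^{-1}=B_t(X(t),Y(t)),\qquad a(0)=b(0)=1 .
\]
Then $X(t)=a\cdot X$ and $Y(t)=b\cdot Y$, and we are done. It remains to see that the flow exists.

\medskip
\emph{De Rham context.} The components of $V_t$ are Lie polynomials in $X,Y\in\mathfrak u$ without linear term. Let $(\mathfrak u^j)$ be the lower central series. Then $V_t$ modulo $\mathfrak u^{j+1}$ depends only on $(X,Y)$ modulo $\mathfrak u^j$. So the equation is solved by finitely many integrations of polynomials. The resulting map is triangular, hence has a polynomial inverse. The equations for $a$ and $b$ take place in the unipotent group $U^\sigma$, and they have polynomial solutions for the same reason.

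\medskip
\emph{Betti context.} We must show that an integral curve stays bounded on bounded intervals. Let $\rr$ be the radical of $\g$, and let $\rr=\rr_0\supset\rr_1\supset\cdots$ be its derived series. These are $\sigma$-stable ideals. We prove by induction on $j$ that the curve is bounded modulo $\rr_j$.

The semisimple Lie algebra $\g/\rr$ has a Cartan involution $\theta$ that commutes with $\sigma$. Let $\bar\p$ be the image of $\p$ in $\g/\rr$. If $\bar X\in\bar\p$ is fixed by $\theta$, then $\ad\bar X$ is semisimple with imaginary eigenvalues, so $\bar X=0$ by Lemma \ref{lem:spec}. Thus $\theta=-1$ on $\bar\p$, and the Killing form of $\g/\rr$ is positive definite on $\bar\p$. The equations $\dot X=[A_t,X]$ and $\dot Y=[B_t,Y]$ preserve the corresponding norms. This settles the case $j=0$.

Next, $V_t$ modulo $\rr_{j+1}$ depends only on $(X,Y)$ modulo $\rr_{j+1}$, and it is affine on every coset of $(\rr_j\cap\p)^2$. Indeed, these properties say that certain first and second derivatives take values in $\rr_{j+1}$. They hold for Lie monomials, hence for the Taylor series of $V_t$, hence everywhere by analyticity. Choose a linear splitting of $\g/\rr_{j+1}\to\g/\rr_j$ compatible with $\sigma$. If the curve is bounded modulo $\rr_j$, its component in $(\rr_j/\rr_{j+1})^2$ solves an inhomogeneous linear equation with bounded coefficients. It is bounded by Gronwall's lemma.
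\end{proof}

\section{The Duflo equivalence}

\subsection{Symmetric pairs}

\begin{proof}[Proof of Theorem \ref{A}]
For $t\in\A$, define a product on $G_t=\p\times K$ by
\[
(X,k)(Y,l)=\bigl(m_t(X,k\cdot Y),\ \kappa(tX,tk\cdot Y)\,kl\bigr).
\]
For $t\neq0$ this is the law of $G$, transported by $(X,k)\mapsto e^{tX}k$. The inverse of $(X,k)$ is $(-k^{-1}\cdot X,k^{-1})$. By density we get a family of groups over $\A$. It contains the constant subgroup $K$, and $G_0=\p\rtimes K$.

We have $G_t/K=\p$ and $G_t\times^KG_t/K=\p\times\p$, the left action of $K$ being the linear one. In these coordinates the multiplication map is $m_t$, and the two maps to $K\backslash G_t/K$ are the projections. So the associated family of $\mathbb E_1$-algebras is $\A\times\p/K$, and it has the form considered in Proposition \ref{prop:rigid}. Its fibre at $1$ is identified with $K\backslash G/K$ by $\Exp$. Its fibre at $0$ is $\p/K$ with additive convolution. Proposition \ref{prop:flow} provides the maps $a$ and $b$, and the rigidity lemma gives the equivalence. The last assertion holds because $\p/K$ is a commutative algebra in $\Corr$.
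\end{proof}

\begin{remark}
The same change of variables can be made in the convolution integral of two invariant distributions. It then produces a Jacobian, which is the source of the Duflo element \cite{KV} and of the $e$-function \cite{Ro}. The functor $m_!$ involves no measure, and this is why Theorem \ref{A} needs no correction.
\end{remark}

\subsection{The group case}

\begin{proof}[Proof of Theorem \ref{B}]
Let $N_t$ be the space $\n$ with the law $m'_t(X,Y)=t^{-1}\log(e^{tX}e^{tY})$, so that $m'_0$ is the addition. Let $G$ act on $N_t$ by the adjoint action, and put $\partial_t(X)=e^{tX}$. For $t\ne0$, the map $\partial_t\colon N_t\to G$ is a crossed module isomorphic to the inclusion $N\subset G$. By density we get a family of crossed modules over $\A$, and hence a family $\A\times\n/G$ of $\mathbb E_2$-algebras. Its fibre at $1$ is $N/G$. Since $\partial_0$ is trivial, its fibre at $0$ is $\n/G$ with its symmetric structure.

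It remains to check the last hypothesis of Proposition \ref{prop:rigid}. The group $G\times_{G/N}G$, with the flip and the diagonal subgroup $G$, is an exponential symmetric pair. Identify $\n$ with its space $\p$ by $X\mapsto(X/2,-X/2)$. Then
\[
m_t(X,Y)=t^{-1}\log\bigl(e^{tX/2}e^{tY}e^{tX/2}\bigr)=m'_t\bigl(X,\ e^{-tX/2}\cdot Y\bigr).
\]
So it suffices to follow the automorphism of Proposition \ref{prop:flow} by the automorphism $(t,X,Y)\mapsto(t,X,e^{-tX/2}\cdot Y)$.
\end{proof}

\subsection{The spectral form}

Let $V$ be a representation of $K$. For $\mathcal D$-modules, the Fourier transform is a symmetric monoidal equivalence $(\D(V/K),*)\simeq(\D(V^*/K),\otimes)$. The same holds in the Betti context if the coefficients are taken in Tamarkin's category $\mathbb W$, which contains ordinary spectra fully faithfully \cite{Ta}, \cite[\S4]{Sc}. The Fourier kernel is $K$-invariant, so the equivariant statement follows from the usual one by descent. Theorems \ref{A} and \ref{B} therefore give:

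\begin{corollary}
Take $\mathcal D$-modules, or sheaves with coefficients in $\mathbb W$.
\begin{itemize}
\item[--] For an exponential symmetric pair, $(\D(K\backslash G/K),*)\simeq(\D(\p^*/K),\otimes)$ as monoidal $\infty$-categories.
\item[--] For a unipotent algebraic group or an exponential Lie group, $(\D(G/G),*)\simeq(\D(\g^*/G),\otimes)$ as $\mathbb E_2$-monoidal $\infty$-categories.
\end{itemize}
\end{corollary}

For a real semisimple group, the first equivalence is an analogue for sheaves of the spherical transform. For instance, if $\Gamma\subset G$ is discrete, the Hecke operators make $\D(\Gamma\backslash G/K)$ a module over $(\D(\p^*/K),\otimes)$.

\section{The Duflo morphism of an arbitrary Lie group}

In this section $\D$ denotes sheaves with values in the derived $\infty$-category of a field $\bk$.

\subsection{Microsupport and convolution}

We write $\MS(F)\subset T^*M$ for the microsupport of a sheaf $F$ on a manifold $M$. We use the following facts. The first two are in \cite[Ch.~V]{KS}; \textit{see} \cite{RS} and \cite{GV} for unbounded complexes.

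\begin{enumerate}
\item[(M1)] The sheaves with microsupport in a given closed conic set form a stable subcategory closed under colimits.
\item[(M2)] On $M\times M'$, the sheaves $E\boxtimes F$ and $\mathcal{H}om(\pr_1^*E,\pr_2^!F)$ have microsupport in $T^*M\times\MS(F)$. If $f$ is proper on the support of $F$, then every covector in $\MS(f_*F)$ pulls back, at some point of the fibre of $f$, to a covector in $\MS(F)$.
\item[(M3)] Let $\Omega\subset T^*M$ be an open conic set disjoint from the zero section. There is a set of compactly supported sheaves $S$, with microsupport in the union of $\Omega$ and the zero section, such that $\MS(F)\cap\Omega=\emptyset$ if and only if $\mathrm{RHom}(S,F)=0$ for all $S$.
\end{enumerate}
The sheaves in (M3) are the constant sheaves on the $\Omega$-\emph{lenses} of Guillermou and Viterbo \cite[\S3]{GV}, and we also call them lenses. An $\Omega$-lens is a relatively compact set $\{g_1<0\}\smallsetminus\{g_0<0\}$, for a suitable family of functions $g_t$ with $dg_t\in\Omega$. The bound on the microsupport is read off from this description.

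Let $L$ be a Lie group with Lie algebra $\mathfrak l$, and endow $\D(L)$ with the convolution $E*F=m_!(E\boxtimes F)$. For $F\in\D(L)$, let $\ell(F)\subset\mathfrak l^*$ be the set of all covectors in $\MS(F)$, brought to the identity by left translation. For a closed cone $C\subset\mathfrak l^*$, let $\D_C$ be the full subcategory of sheaves $F$ such that $\ell(F)\subset C$. An \emph{ideal} of $\D(L)$ will always be a stable subcategory closed under colimits.

\begin{lemma}\label{lem:ideal}
The category $\D_C$ is a left ideal. If $C$ is invariant under the coadjoint action, then $\D_C$ and its left orthogonal are two-sided ideals.
\end{lemma}

\begin{proof}
Compactly supported sheaves generate $\D(L)$ under colimits, so it suffices to convolve with such a sheaf $E$. The functor $E*-$ and its right adjoint are
\[
F\longmapsto m_!(E\boxtimes F),\qquad F\longmapsto d_*\mathcal{H}om(\pr_1^*E,\pr_2^!F),
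\]
where $m(g,x)=gx$ and $d(g,x)=g^{-1}x$. The maps $m$ and $d$ are proper on $\mathrm{supp}(E)\times L$, and they restrict to left translations on each $\{g\}\times L$. By (M2), both functors preserve $\D_C$. Hence $\D_C$ and its left orthogonal are left ideals. If $C$ is invariant, right translations define the same category $\D_C$, and the same argument applies on the other side.
\end{proof}

\subsection{Central idempotents}\label{sec:idem}

Now let $G$ be a Lie group and $L=G\times\R$, so that $\mathfrak l^*=\g^*\times\R$. We identify the open subsets of $|\g^*/G|$ with the invariant open subsets $U\subset\g^*$. For such a set, let
\[
\widehat U=\{(\tau\xi,\tau):\xi\in U,\ \tau>0\},
\]
and let $C_U$ be the complement of $\widehat U$ in $\mathfrak l^*$. This is an invariant closed cone containing $0$.

Let $\mathcal I_U$ be the stable subcategory generated under colimits by the lenses of the open set $L\times\widehat U\subset T^*L$. By (M3), its right orthogonal is $\D_{C_U}$. So $\mathcal I_U$ and $\D_{C_U}$ form a semiorthogonal decomposition of $\D(L)$, and both are two-sided ideals by Lemma \ref{lem:ideal}. Let
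\[
Q_U\longrightarrow\one\longrightarrow P_U,\qquad Q_U\in\mathcal I_U,\quad P_U\in\D_{C_U},
\]
be the decomposition of the unit. Convolving it with $F$, on either side, gives the decomposition of $F$. So $Q_U*-$ and $-*Q_U$ are both the projection onto $\mathcal I_U$, and their kernel is $\D_{C_U}$. If $U\subset V$, then $\mathcal I_U\subset\mathcal I_V$.

\begin{definition}
The \emph{Tamarkin category} of $G$ is $\T(G)=\mathcal I_{\g^*}$, the left orthogonal of the sheaves with microsupport in $\{\tau\le0\}$. It is monoidal for convolution, with unit $Q_{\g^*}$. Its \emph{Drinfeld centre} $\ZZ(\T(G))$ is the $\mathbb E_2$-monoidal category of its $\bk$-linear colimit preserving endofunctors as a bimodule over itself.
\end{definition}

\begin{proposition}\label{prop:descent}
We have $Q_\emptyset=0$, and the natural maps give isomorphisms
\begin{enumerate}
\item[(i)] $Q_{U\cap V}\simeq Q_U*Q_V$;
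\item[(ii)] $Q_U\sqcup_{Q_{U\cap V}}Q_V\simeq Q_{U\cup V}$;
\item[(iii)] $\mathrm{colim}_i\,Q_{U_i}\simeq Q_U$, if $U$ is the directed union of the $U_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is clear.

(i) Let $F=P_{U\cap V}$, so that $\ell(F)\subset C_U\cup C_V$. Let $S$ be a lens of $L\times\widehat U$. Since $S$ has compact support, $\ell(S)$ is a \emph{closed} cone, and it is contained in $\widehat U\cup\{0\}$. We bound the microsupport of $F*S$ in two ways. As $\D_{\ell(S)}$ is a left ideal, $\ell(F*S)\subset\widehat U\cup\{0\}$. As $\D_{C_U\cup C_V}$ is a right ideal, $\ell(F*S)\subset C_U\cup C_V$. Together these give $\ell(F*S)\subset C_V$.

The lenses generate $\mathcal I_U$, so $F*Q_U\in\D_{C_V}$. In other words $P_{U\cap V}*Q_U*Q_V=0$. Hence $Q_U*Q_V\simeq Q_{U\cap V}*Q_U*Q_V$. The last object is $Q_{U\cap V}$, because $Q_{U\cap V}$ lies in $\mathcal I_U\cap\mathcal I_V$.

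(ii) Let $Q$ be the pushout. It lies in $\mathcal I_{U\cup V}$. By (i), the cone of $Q\to\one$ is $P_U*P_V$, which lies in $\D_{C_U}\cap\D_{C_V}=\D_{C_{U\cup V}}$. So $Q\simeq Q_{U\cup V}$.

(iii) The colimit lies in $\mathcal I_U$. The cone of its map to $\one$ is $\mathrm{colim}_i\,P_{U_i}$. By cofinality and (M1) it lies in every $\D_{C_{U_i}}$, hence in $\D_{C_U}$.
\end{proof}

\subsection{Main result}

Let $H\subset G$ be a closed subgroup and $\chi\colon H\to\R$ a morphism with differential $\lambda$. Put $H_\chi=\{(h,-\chi(h)):h\in H\}\subset L$. The \emph{induced module} $\T(G/H,\chi)$ is the image of the projector $Q_{\g^*}*-$ on $\D(L/H_\chi)$.

\begin{proof}[Proof of Theorem \ref{C}]
Write $\ZZ=\ZZ(\T(G))$. The inclusion $\mathcal I_U\subset\T(G)$ is a functor of bimodules. Its right adjoint is a priori a lax functor of bimodules. It is a strict one, because its kernel is also a two-sided ideal. So the projector $\Pi_U=Q_U*-$, with its map to the identity, is an object of $\ZZ_{/\mathrm{id}}$. It is an open idempotent: the two maps $\Pi_U\Pi_U\to\Pi_U$ are isomorphisms.

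The open idempotents form a full $\mathbb E_2$-monoidal subcategory of $\ZZ_{/\mathrm{id}}$, and this subcategory is a poset. To see the latter, suppose that there is a map $\Pi\to\Pi'$ over the identity. Then $\Pi\simeq\Pi\Pi$ is a retract of $\Pi'\Pi$. So $\Pi$ is in the image of the colocalization $\Pi'\circ-$, and $\mathrm{Map}(\Pi,\Pi')\to\mathrm{Map}(\Pi,\mathrm{id})$ is an equivalence.

A monotone map of monoidal posets that preserves the product and the unit is automatically $\mathbb E_2$-monoidal. By Proposition \ref{prop:descent} (i), we thus get an $\mathbb E_2$-monoidal functor $U\mapsto\Pi_U$ from the open subsets of $|\g^*/G|$, with intersection, to $\ZZ$. By the universal property of Day convolution \cite[\S4.8.1]{Lu}, it extends to a $\bk$-linear colimit preserving $\mathbb E_2$-monoidal functor on presheaves.

Evaluation at the unit, from $\ZZ$ to $\T(G)$, is conservative and preserves colimits. So Proposition \ref{prop:descent} shows that $U\mapsto\Pi_U$ satisfies codescent for the empty cover, for covers by two open sets, and for directed unions. These generate all open covers. Hence our functor factors through sheafification, which is a symmetric monoidal localization. This gives the required functor, and it sends $\bk_U$ to $\Pi_U$.

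The $\D(L)$-module $\D(L/H_\chi)$ is generated by the skyscraper sheaf at the origin, whose pullback to $L$ is $\bk_{H_\chi}$. Since $Q_U$ is central and $Q_U*Q_{\g^*}\simeq Q_U$, it acts by zero on $\T(G/H,\chi)$ if and only if $Q_U*\bk_{H_\chi}=0$. This means that $\ell(\bk_{H_\chi})$ does not meet $\widehat U$. But the microsupport of $\bk_{H_\chi}$ is the conormal bundle of $H_\chi$, so
\[
\ell(\bk_{H_\chi})=\{(\xi,\tau):\xi_{|\h}=\tau\lambda\}.
\]
The result follows.
\end{proof}

\section{An obstruction for \texorpdfstring{$\mathrm{SU}(2)$}{SU(2)}}

We view $G=\mathrm{SU}(2)$ as the round sphere $S^3$ of radius one, so that $\Omega\subset\g$ is the open ball of radius $\pi$. Let $O_r$, $B_r$ and $S_r$ be the open ball, the closed ball and the sphere of radius $r$ in $\g$. The constant sheaves on them, extended by zero, are equivariant. We write
\[
\mathrm H^*_G(\mathrm{pt})=\Q[c],\qquad \mathrm H^*_G(S^2)=\Q[p],\qquad \deg p=2,\quad c=p^2 .
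\]
In both $\D(\g/G)$ and $\D(G/G)$, the ring $\Q[c]$ is the graded endomorphism ring of the unit. Its action on an object through convolution is the usual action of $\mathrm H^*_G(\mathrm{pt})$.

\begin{proof}[Proof of Theorem \ref{Dthm}]
Suppose that $W$ is such a functor. Fix $r$ with $\pi/2<r<\pi$, and let $E=W(\Q_{S_{2r}})$. We will show that $c$ acts on $E$ both as a square and as a non-square.

\medskip
\emph{Step 1.} The graded endomorphism ring of $\Q_{S_{2r}}$ is $\Q[p]$, in which $c=p^2$. The functor $W$ is monoidal, and it is bijective on the graded endomorphisms of the unit because $\exp_!$ is. So a nonzero multiple of $c$ acts on $E$ as the square of an endomorphism of degree $2$.

\medskip
\emph{Step 2.} The sheaf $\Q_{S_{2r}}$ is the cone of the canonical map $\iota\colon\Q_{O_{2r}}\to\Q_{B_{2r}}$. Since intersections of balls are convex,
\[
\Q_{O_{2r}}\simeq\Q_{O_r}*\Q_{O_r}[3],\qquad \Q_{B_{2r}}\simeq\Q_{B_r}*\Q_{B_r}.
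\]
Put $O=\exp O_r$ and $B=\exp B_r$. Then $E$ is the cone of
\[
W(\iota)\colon N=\Q_O*\Q_O[3]\longrightarrow M=\Q_B*\Q_B .
\]
The stalks at $g\in G$ have cohomology $\mathrm H^i(N_g)=\mathrm H^{i+3}_c(O\cap gO)$ and $\mathrm H^i(M_g)=\mathrm H^i(B\cap gB)$. Each of these intersections is the complement in $S^3$ of the union of two convex balls of radius $\pi-r<\pi/2$. By Alexander duality it is nonempty and connected. Hence the trace map $\mathcal H^0(N)\to\Q_G$ and the unit map $\Q_G\to\mathcal H^0(M)$ are isomorphisms, and $\mathcal H^0(W(\iota))$ is a scalar.

This scalar is not zero. Indeed, the canonical map $\Q_{O_r}\to\Q_{B_r}$ factors through $\iota$. Its image under $W$ is isomorphic to the canonical map $\Q_O\to\Q_B$, which is nonzero on the stalk at $1$.

\medskip
\emph{Step 3.} We restrict to the fixed point $-1$ and take equivariant cohomology. The sets $O\cap(-O)$ and $B\cap(-B)$ are, equivariantly, the products of $S^2$ with an open and a closed interval. So $W(\iota)$ induces a $\Q[c]$-linear map of degree zero
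\[
\varphi\colon \mathrm H^*_G(N_{-1})=\Q[p][2]\longrightarrow \mathrm H^*_G(M_{-1})=\Q[p].
\]
Over $\Q[c]$, the source is free on generators of degrees $-2$ and $0$, and the target is free on generators of degrees $0$ and $2$.

In degree $0$, equivariant and ordinary cohomology agree on both sides. By Step 2, $\varphi$ is bijective in degree $0$, hence in all degrees divisible by $4$. The generator of degree $-2$ is sent to zero, so $\varphi$ vanishes in all other degrees. Therefore $\mathrm H^*_G(E_{-1})$ is concentrated in degrees congruent to $1$ or $2$ modulo $4$, and its even part is $p\,\Q[c]$. On such a module every endomorphism of degree $2$ vanishes, whereas $c$ does not. This contradicts Step 1.
\end{proof}

\section{Conclusion and perspectives}

\subsection{Beyond the exponential case}

Theorems \ref{A} and \ref{B} cover every real symmetric space on which the exponential map is a diffeomorphism. By Theorem \ref{Dthm}, a description of $\D(G/G)$ for a compact group must involve a real modification of $\D(\g/G)$. The obstruction that we found is the relation $c=p^2$ in the equivariant cohomology of a coadjoint orbit, and this is exactly the relation that is deformed in quantum cohomology. We expect the right statement to involve this deformation.

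\subsection{Link with Duflo's conjecture for general pairs}

The centre of $\T(G)$ acts centrally on the category of endomorphisms of any module. So Theorem \ref{C} gives a Duflo morphism for every homogeneous space, defined on the sheaves on the closure in $|\g^*/G|$ of the set of orbits that meet $\{\xi:\xi_{|\h}=\lambda\}$. We have not determined the whole Drinfeld centre of these Hecke categories, which would be the full analogue of the conjecture.

\subsection{Fixed loci of involutions}

In the dictionary of \cite{CG}, a symmetric pair corresponds to the fixed locus $X$ of an involution of a smooth variety $Y$, and $K\backslash G/K$ corresponds to the derived self-intersection $X\times_YX$. The formulas of \S3 are universal Lie series, so they make sense for the pair $(\mathrm T_Y[-1]_{|X},\mathrm T_X[-1])$. However, (S3) fails for quasi-coherent sheaves. It would be interesting to find a sheaf theory that satisfies (S3) and still remembers the Ext algebra of $X$ in $Y$.

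\end{document}
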